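\documentclass[11pt]{article}
\usepackage{amsthm, amsfonts, amsmath, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\la{\lambda}
\def\La{\Lambda}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Sym{{\mathfrak S}}
\def\sn{{\mathfrak S}_n}
\def\si{{\mathfrak S}_{\mathbb N}}
\def\Prob{\operatorname{Prob}}
\def\sgn{\operatorname{sgn}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Contents of random Young tableaux and two-block\\
induced representations of the infinite symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Vershik--Tsilevich theorem on the
representations of the infinite symmetric group induced from two-block Young
subgroups: the spectral measure of the distinguished cyclic vector is a Markov
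measure on Young tableaux with explicit transition probabilities. We show that
the conditional mean of the content of the next cell equals the number of
transpositions in a Young--Jucys--Murphy element that fix this vector. Since
only two cells are available, the mean determines the distribution. The Markov
property and the formulas are thus obtained at once, for every partition into
two blocks.
\end{abstract}

\section{Introduction}

An infinite Young tableau is a path in the Young graph, i.e., a sequence of
diagrams growing by one cell at a time. The space $T$ of these paths is the
spectrum of the Gelfand--Tsetlin subalgebra in the group algebra of the
infinite symmetric group $\si$. Hence a unit vector in a unitary representation
of $\si$ has a {\it spectral measure} on $T$ and can be viewed as a random
growth of diagrams. The measure is {\it Markov} if the law of the next cell
depends on the past only through the current diagram.

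A partition of $\N$ into two blocks is encoded by a binary sequence $\xi$, and
this sequence is a cyclic vector of the representation induced from the
identity representation of the corresponding Young subgroup. The main result of
Vershik and Tsilevich \cite[Theorem~5]{VTs} (see also \cite{TsV}) says that its
spectral measure is Markov and gives the transition probabilities. Their proof
starts from Nikitin's decomposition of the spaces of square-free forms
\cite{Nik}. Using the intertwining operators of that model, they split a vector
explicitly into two components at the next level and compute the norms of these
components. The Markov property comes from a separate criterion.

The formulas can be reached by two other known routes. One is through explicit
Gelfand--Tsetlin bases for two-row diagrams and their norms; see
\cite{VTs, Sr, F, DLR}. The other is through Schur--Weyl duality, which
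identifies such a basis with the basis of successively coupled spins $1/2$. The
coordinates of its vectors are then products of Clebsch--Gordan coefficients of
$SU(2)$ (see \cite{HS}), and the transition probabilities are the squares of
these coefficients. In all these approaches one first finds eigenvectors, or
takes them from the theory of $SU(2)$.

Our proof (Theorem~\ref{th:main}) finds no eigenvectors and uses no second
group. Let $a$ be the number of $i\le n$ with $\xi_i=\xi_{n+1}$. A count of
transpositions shows that, whatever the first $n$ cells of the random tableau
are, {\it the mean content of the next cell is $a$}. If the current diagram is
$(n-k,k)$, this content is either $n-k$ or $k-1$. So the probability $p$ of
extending the first row satisfies
$$
(n-k)\,p+(k-1)(1-p)=a,
$$
and this equation is the theorem. From representation theory we need only the
branching rule and the eigenvalues of the Young--Jucys--Murphy elements. The
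assumption that at most half of the terms in each initial segment of $\xi$ are
ones, under which the proof in \cite{VTs} is written, plays no role.

Two of the ideas have precedents. Moments of the Young--Jucys--Murphy elements
were used by Biane \cite{B} to study Kerov's transition measure of a diagram.
Recovering two spectral weights from one mean value is familiar in quantum
mechanics, where the projections to total angular momentum $l\pm1/2$ are written
as linear functions of the spin--orbit operator. Our contribution is to apply
this device directly in the permutation representation, where the mean is found
by counting (Lemma~\ref{l:mean}) and yields the Markov property as well.

Section~\ref{sec:not} fixes the notation and states the two classical facts we
rely on. In Sec.~\ref{sec:ind}, we define the induced representations and check
that they are simple, which is also asserted in \cite{VTs}. The main theorem is
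proved in Sec.~\ref{sec:spec}; it uses only the notation of Sec.~\ref{sec:ind}.

\section{Young tableaux and spectral measures}
\label{sec:not}

Let $\pi_\la$ be the irreducible representation of $\sn$ indexed by a diagram
$\la$ with $n$ cells, and let $T_n$ be the set of standard tableaux with $n$
cells. For $u\in T_n$, the cylinder $C_u\subset T$ consists of the infinite
tableaux beginning with $u$. We write $u\nearrow v$ if $v\in T_{n+1}$ is
obtained from $u$ by adding a cell, and we denote by $c(v)$ the {\it content} of
that cell, i.e., its column number minus its row number. Both facts below can be
found in \cite{VO}.

The first is the {\it branching rule}: the restriction of $\pi_\la$ to
$\Sym_{n-1}$ is the multiplicity-free sum of the representations whose diagrams
are obtained by removing a cell from $\la$. Iterating it, one splits the space
of $\pi_\la$ into orthogonal lines indexed by the tableaux $u$ of shape $\la$.
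Let $P_u\in\C[\sn]$ act in $\pi_\la$ as the orthogonal projection to the line of
$u$, and as zero in the other irreducible representations. The elements $P_u$,
$u\in T_n$, are pairwise orthogonal projections with sum $1$, and
\be
\label{branch}
P_u=\sum_{v:\,u\nearrow v}P_v.
\ee
The span of all the $P_u$ is the {\it Gelfand--Tsetlin algebra}.

The second is the theorem of Jucys \cite{J} and Murphy \cite{M}: the
{\it Young--Jucys--Murphy element}
$X_{n+1}=(1,n+1)+(2,n+1)+\dots+(n,n+1)$ satisfies
\be
\label{yjm}
X_{n+1}P_v=c(v)P_v,\qquad v\in T_{n+1}.
\ee

\begin{definition}
{\rm The {\it spectral measure} of a unit vector $\xi$ in a unitary
representation of $\si$ is the probability measure $\mu_\xi$ on $T$ with
$\mu_\xi(C_u)=\|P_u\xi\|^2$. It is {\it Markov} if, for $u\nearrow v$ and
$\mu_\xi(C_u)>0$, the ratio $\mu_\xi(C_v)/\mu_\xi(C_u)$ depends only on the
shapes $\la$ and $\La$ of $u$ and $v$. This ratio is then the {\it transition
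probability} $\Prob(\la,\La)$.}
\end{definition}

In particular, transition probabilities are defined only from diagrams that are
visited with positive probability. The terms in the next definition follow
\cite{VTs}.

\begin{definition}
{\rm A unitary representation of $\si$ is {\it simple} if it is an inductive
limit of multiplicity-free representations of the groups $\sn$. It has {\it
simple spectrum} if the commutant of the Gelfand--Tsetlin algebra in it is
commutative. It is {\it Markov} if it has simple spectrum and a cyclic vector
with a Markov spectral measure.}
\end{definition}

\section{Two-block induced representations}
\label{sec:ind}

Fix an arbitrary partition $\N=A\cup B$, and let $\xi=\xi_1\xi_2\ldots$ be the
indicator sequence of $A$. The group $\si$ acts on binary sequences by permuting
their terms, and the stabilizer of $\xi$ is $\Sym_A\times\Sym_B$. So the
representation $\pi_\xi$ induced from the identity representation of this
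subgroup is the permutation representation in $l^2(O_\xi)$, where $O_\xi$ is the
orbit of $\xi$. We regard the sequences in $O_\xi$ as an orthonormal basis of
this space.

Let $H_n$ be the span of the finite orbit $\sn\xi$. The spaces $H_n$ increase
and their union is dense, so $\pi_\xi$ is the inductive limit of the
representations of $\sn$ in $H_n$.

\begin{theorem}
\label{th:simple}
The representation $\pi_\xi$ is simple and has simple spectrum.
\end{theorem}

\begin{proof}
We use Gelfand's classical argument. Any $\eta,\zeta\in\sn\xi$ are interchanged
by an element of $\sn$: pair off the positions where $(\eta_i,\zeta_i)=(0,1)$
with the equally many positions where $(\eta_i,\zeta_i)=(1,0)$. Hence all
operators in $H_n$ commuting with $\sn$ have symmetric matrices. An algebra of
symmetric matrices is commutative, so $H_n$ is multiplicity-free.

Now let $R$ and $R'$ be bounded operators commuting with all the $P_u$, and let
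$Q_n$ be the orthogonal projection to $H_n$; it commutes with $\sn$. On $H_n$,
the projections $P_u$, $u\in T_n$, have rank at most $1$. Thus $Q_nRQ_n$ and
$Q_nR'Q_n$, which commute with them, are diagonal in the same basis of $H_n$ and
commute with each other. They are uniformly bounded and converge strongly to $R$
and $R'$, whence $RR'=R'R$.
\end{proof}

\section{The spectral measure and its transition probabilities}
\label{sec:spec}

Write $\la_{n,k}$ for the diagram $(n-k,k)$, where $0\le k\le n/2$, and put
$$
a(n)=\#\{i\le n:\ \xi_i=\xi_{n+1}\}.
$$

\begin{theorem}[Vershik--Tsilevich]
\label{th:main}
For every binary sequence $\xi$, the spectral measure $\mu_\xi$ of the vector
$\xi$ in $\pi_\xi$ is Markov. It is concentrated on tableaux with at most two
rows, and
\be
\label{main}
\Prob(\la_{n,k},\la_{n+1,k})=\frac{a(n)-k+1}{n-2k+1},\qquad
\Prob(\la_{n,k},\la_{n+1,k+1})=\frac{n-a(n)-k}{n-2k+1}.
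\ee
\end{theorem}

If $m(n)$ is the number of ones among $\xi_1,\dots,\xi_n$, then $a(n)=n-m(n)$
for $\xi_{n+1}=0$ and $a(n)=m(n)$ for $\xi_{n+1}=1$. These substitutions turn
(\ref{main}) into the two pairs of formulas of \cite[Theorem~5]{VTs}. Together
with Theorem~\ref{th:simple}, we also obtain that $\pi_\xi$ is a Markov
representation.

\begin{proof}
Two of the first three terms of a binary sequence coincide, so
$\sum_{g\in\Sym_3}\sgn(g)\,g$ acts as zero in $\pi_\xi$. By the branching rule,
this element is nonzero in every $\pi_\la$ such that $\la$ has at least three
rows. Hence no such $\pi_\la$ occurs in any $H_n$, and $P_u\xi=0$ for every
tableau $u$ with at least three rows.

\begin{lemma}
\label{l:mean}
For every $f\in H_n$, we have $(X_{n+1}f,f)=a(n)\|f\|^2$.
\end{lemma}

\begin{proof}
Let $\eta\in\sn\xi$. Exactly $a(n)$ of the terms $\eta_1,\dots,\eta_n$ are equal
to $\eta_{n+1}=\xi_{n+1}$, so exactly $a(n)$ of the transpositions $(i,n+1)$,
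$i\le n$, fix $\eta$. Each of the others changes the $(n+1)$th term and thus
takes $\eta$ out of $\sn\xi$. Therefore $X_{n+1}\eta-a(n)\eta$ is orthogonal to
$H_n$. By linearity, so is $X_{n+1}f-a(n)f$.
\end{proof}

Take a tableau $u$ of shape $\la_{n,k}$ with $\mu_\xi(C_u)>0$, and apply the
lemma to $f=P_u\xi\in H_n$. By (\ref{branch}) and (\ref{yjm}), $f$ is the
orthogonal sum of the vectors $P_v\xi$, $u\nearrow v$, and $X_{n+1}$ multiplies
$P_v\xi$ by $c(v)$. Hence
\be
\label{mean}
\sum_{v:\,u\nearrow v}c(v)\,\mu_\xi(C_v)=a(n)\,\mu_\xi(C_u).
\ee
Let $p$ and $q$ be the conditional probabilities, given $C_u$, that the next
cell is added to the first and to the second row, respectively. (If $n=2k$, the
second move is impossible and $q=0$.) These cells have contents $n-k$ and $k-1$,
and a third row has probability zero. So
$$
p+q=1,\qquad (n-k)\,p+(k-1)\,q=a(n).
$$
Since $n-2k+1>0$, this system has a unique solution, namely (\ref{main}). It
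depends on $u$ only through $n$ and $k$, so $\mu_\xi$ is Markov.
\end{proof}

\noindent{\bf Remark.}
Lemma~\ref{l:mean} and identity (\ref{mean}) do not use the fact that $\xi$ is
binary. For a Young subgroup with any number of blocks, the conditional mean of
the $(n+1)$th content is therefore the number of elements preceding $n+1$ in its
block. With two blocks there are only two possible cells, and this is why the
mean determines the whole measure.

\smallskip\noindent{\bf Example.}
For the alternating sequence $\xi=0101\ldots$, we have $a(n)=[n/2]$. By
(\ref{main}), the difference $j=n-2k$ of the row lengths performs a random walk
on the nonnegative integers, with
$$
\Prob(j,j+1)=\frac{j+2}{2(j+1)},\qquad \Prob(j,j-1)=\frac{j}{2(j+1)}
$$
when $n$ is even, and $\Prob(j,j\pm1)=1/2$ when $n$ is odd. This is the walk of
\cite[Example~3]{VTs}. In the arXiv text of that example the two parities are
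interchanged, as the case $n=1$ shows: the symmetric and antisymmetric parts of
the word $01$ have equal norms.

\end{document}
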